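\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hyp}{\mathcal{H}yp}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\Hdr}[1]{\mathrm{H}^{#1}_{\mathrm{dR}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Irregular Hodge numbers of hypergeometric connections\\ from their Mellin transforms}
\author{Claude}
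\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hodge numbers of hypergeometric connections were found by Fedorov in the regular case and by Sabbah--Yu in the confluent case. Qin--Xu gave a uniform proof for rational parameters.
We give a short uniform proof for all real parameters, by reading the limit Hodge structure at the origin from the Mellin transform.
For rational parameters, an elementary exchange argument on monomials also recovers the explicit filtration of Qin--Xu.
\end{abstract}

\section{Introduction}

This article concerns the Hodge numbers of hypergeometric differential equations. In the presence of an irregular singularity, these are defined by the \emph{irregular Hodge filtration}. That filtration goes back to Deligne \cite{Del07}, and its general theory is due to Esnault, Sabbah, Yu and Mochizuki \cite{Sab10,Yu14,ESY17,SY15,Sab18,Moc21}.

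Fix integers $n\geq m\geq 0$ with $n\geq1$, a number $\lambda\in\CC^\times$, and real numbers
\[
0\leq\alpha_1\leq\dots\leq\alpha_n<1,\qquad 0\leq\beta_1\leq\dots\leq\beta_m<1 .
\]
Put $S=\Gm$ if $n>m$ and $S=\Gm\setminus\{\lambda\}$ if $n=m$. Writing $z$ for the coordinate and $D=z\partial_z$, the \emph{hypergeometric connection} is
\begin{equation}\label{eq:hyp}
\Hyp_\lambda(\alpha;\beta)=\mathscr{D}_S\Big/\mathscr{D}_S\Bigl(\lambda\prod_{i=1}^n(D-\alpha_i)-z\prod_{j=1}^m(D-\beta_j)\Bigr).
\end{equation}
We assume throughout that $(\alpha,\beta)$ is \emph{non-resonant}: no $\alpha_i$ equals a $\beta_j$. The connection, which has rank $n$, is then irreducible and rigid \cite{BH89,Kat90}.

For $n=m$ it carries a complex variation of Hodge structure, by a theorem of Simpson \cite[Cor.\,8.1]{Sim90}. Fedorov \cite{Fed18} determined the Hodge numbers by following them through a sequence of middle convolutions. Martin \cite{Mar} gave a second proof using multiplicative convolution.

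For $n>m$ it carries an irregular Hodge filtration $F_{\irr}^\bullet$, canonical up to a shift \cite[Thm.\,0.7]{Sab18}. Sabbah and Yu \cite{SY19} deduced its Hodge numbers from Fedorov's results by a Kummer pull-back and a Fourier transform. The filtration itself was described for $m\leq1$ in \cite{CDS21,CDRS19}. Qin and Xu \cite{QX} then treated all $n\geq m$ together, for rational parameters, by toric methods.

We give a short proof of the formula \cite[Thm.\,1.0.1]{QX}, with no rationality assumption.

\begin{thm}[\S\ref{ss:proof}]\label{t:main}
For $1\leq k\leq n$, put
\[
\theta(k)=(n-m)\alpha_k+\#\{j\mid\beta_j<\alpha_k\}+(n-k)-\sum_{i=1}^n\alpha_i+\sum_{j=1}^m\beta_j .
\]
After a shift of the filtration by a real number, we have
\[
\rk\gr^p_{F_{\irr}}\Hyp_\lambda(\alpha;\beta)=\#\theta^{-1}(p)\qquad\text{for all }p\in\RR .
\]
\end{thm}

\subsection{An explicit basis for rational parameters}

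The detailed form of the theorem of Qin--Xu \cite[Thm.\,3.3.1]{QX} also provides a basis adapted to the filtration. We recover it in the following form.

\begin{thm}[\S\ref{ss:basis}]\label{t:basis}
Suppose that the $\alpha_i$ and $\beta_j$ are rational. The classes of the operators
\[
\omega_k=\prod_{i<k}(D-\alpha_i)\prod_{\beta_j>\alpha_k}(D-\beta_j),\qquad 1\leq k\leq n,
\]
form an $\cO_S$-basis of $\Hyp_\lambda(\alpha;\beta)$. After a shift, $F^p_{\irr}=\bigoplus_{\theta(k)\geq p}\cO_S\,\omega_k$ for all $p$. Moreover $DF^p_{\irr}\subset F^{p-1}_{\irr}$.
\end{thm}

When $\alpha_1=0$, this is the basis of \cite[\S3.2]{QX}, up to order and powers of $z$. We do not revisit the application to Frobenius slopes given there.

\subsection{Strategy of proof}

The origin is a regular singular point for every $n\geq m$. The Hodge numbers can therefore be computed on the nearby cycles there, which consist of one Jordan block for each distinct value $t$ of the $\alpha_i$. The jumps on a block are spaced by $1$, so it is enough to find the largest one. It is carried by the cokernel of the nilpotent monodromy. The residue map identifies this cokernel with the cohomology of $\Hyp\otimes z^{-t}$ on $\Gm$, that is, with the Mellin transform at $t$. The latter is a tensor product of $n+m$ lines, one for each Gamma factor, and adding up their jumps gives the formula.

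There is no induction on the rank and no reduction of the confluent case to the regular one. The analysis of Newton polytopes, the changes of basis and the duality argument of \cite{QX} are not needed either. We use instead a general property of $F_{\irr}$, its compatibility with nearby cycles at a regular singularity. This counterpart of Schmid's theorem on limit Hodge structures was anticipated in \cite[Rem.\,0.6]{Sab18} and proved by Mochizuki \cite{Moc21}.

The argument is modelled on Katz's study of the local monodromy of Kloosterman sheaves through Kummer twists and Gauss sums \cite[Ch.\,7]{Kat88}. Hodge types of Mellin transforms of hypergeometric sheaves were used, for another purpose, by Terasoma \cite{Ter}. For $n=m$, the limit Hodge numbers at the origin were already computed in \cite{Fed18,Mar}.

Our proof of Theorem~\ref{t:basis} uses neither nearby cycles nor Theorem~\ref{t:main}, so it is a second proof of the formula for rational parameters. It starts from the Newton filtration, as \cite{QX} does. A single lemma on monomials then gives the basis and the filtration together.

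\subsection{Organization of this article}

Section~\ref{s:hyp} collects the facts we need about the connection. Theorem~\ref{t:main} is proved in Section~\ref{s:numbers}, and Theorem~\ref{t:basis} in Section~\ref{s:filtration}.

\section{Hypergeometric connections}\label{s:hyp}

Rescaling $z$ does not change $D$, so we take $\lambda=1$ and write $\Hyp=\Hyp_1(\alpha;\beta)$. A symbol such as $x^\gamma e^{f}$ denotes the rank one connection $(\cO,\rd+\gamma\,\rd x/x+\rd f)$, and also its generator. We write $\{\gamma\}\in[0,1)$ for the fractional part of $\gamma$.

\subsection{Nearby cycles at the origin}\label{ss:nearby}

Let $M$ be a holonomic $\mathscr{D}_{\Gm}$-module that is regular at $0$, with real exponents. For $t\in\RR$, let $V^t\subset M\otimes\CC(z)$ be the Deligne lattice over $\cO_{\mathbb{A}^1,0}$: it is stable under $D$, and the residue has eigenvalues in $[t,t+1)$. Put
\[
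\psi_tM=V^t/V^{>t}=\psi_0(M\otimes z^{-t}),
\]
and let $\rN$ be the nilpotent operator that $D-t$ induces on it.

Given a filtration $F^\bullet$ of $M$ by $\cO$-submodules, let $F^pV^t$ be the intersection of $V^t$ with $F^p\otimes\CC(z)$, and let $F^p\psi_tM$ be its image in $\psi_tM$. The module $F^pV^0$ is free of rank $\rk F^p$, and $zF^pV^0=F^pV^1$. Filtering the quotient $F^pV^0/F^pV^1$ by the $F^pV^t$ gives
\begin{equation}\label{eq:rank}
\rk F^pM=\sum_{0\leq t<1}\dim F^p\psi_tM .
\end{equation}

For $M=\Hyp$, equation \eqref{eq:hyp} shows that the lattice with basis $1,D,\dots,D^{n-1}$ is stable under $D$, with reduction $\CC[D]/\prod_i(D-\alpha_i)$ modulo $z$. This lattice is thus $V^0$, and for $0\leq t<1$ we get
\begin{equation}\label{eq:jordan}
\psi_t\Hyp\simeq\CC[\rN]/(\rN^{\mu(t)}),\qquad \mu(t)=\#\{i\mid\alpha_i=t\}.
\end{equation}

We group the numbers $\theta(k)$ in the same way. For $t\in\RR$, put
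\[
\nu(t)=\sum_{i=1}^n\{\alpha_i-t\}+\sum_{j=1}^m\{t-\beta_j\}.
\]
For $0\leq t<1$, this equals $\sum\alpha_i-\sum\beta_j-(n-m)t+\#\{i\mid\alpha_i<t\}+\#\{j\mid\beta_j>t\}$. If $k$ is the least index with $\alpha_k=t$, then no $\beta_j$ equals $t$, and so
\begin{equation}\label{eq:theta}
\theta(k+r)=n+m-1-\nu(t)-r\qquad\text{for }0\leq r<\mu(t).
\end{equation}

\subsection{Geometric interpretation}

On the torus $T=\Gm^{n+m}$ with coordinates $x_1,\dots,x_n,y_1,\dots,y_m$, consider
\[
\varpi=\frac{x_1\cdots x_n}{y_1\cdots y_m}\colon T\to\Gm,\qquad f=\sum_i x_i-\sum_j y_j,\qquad \cL=x^\alpha y^{-\beta}e^f .
\]
By definition, $\cH:=\varpi_+\cL$ is the multiplicative convolution of the connections $z^{\alpha_i}e^z$ and $z^{\beta_j}e^{-1/z}$. These are defined by the operators $(D-\alpha_i)-z$ and $1-z(D-\beta_j)$.

Katz's theorem \cite[Thm.\,5.3.1]{Kat90} says that the convolution of the $\mathscr{D}_{\Gm}$-modules defined by $A_1(D)-zB_1(D)$ and $A_2(D)-zB_2(D)$ is the module defined by $A_1A_2(D)-zB_1B_2(D)$, provided that the nonzero polynomials $A_1A_2$ and $B_1B_2$ have no common root modulo $\ZZ$. Hence $\cH$ is concentrated in degree $0$, and
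\begin{equation}\label{eq:katz}
\cH|_S\simeq\Hyp .
\end{equation}

\section{Irregular Hodge numbers of hypergeometric connections}\label{s:numbers}

\subsection{Review of irregular mixed Hodge modules}

By an \emph{irregular mixed Hodge module} we mean an algebraic integrable mixed twistor $\mathscr{D}$-module that is rescalable \cite{Sab18,Moc21}. Over a point we speak of an \emph{irregular mixed Hodge structure}. The underlying holonomic $\mathscr{D}$-module has a good filtration $F=F_{\irr}$ indexed by $\RR$, which we write decreasingly. We normalize it as for variations of Hodge structure: $x^\gamma e^f$ has its jump at $0$, the class $\rd z/z\in\Hdr1(\Gm)$ has jump $1$, and the Tate twist $(-1)$ adds $1$ to every jump.

We use the following general properties.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} \emph{Functoriality} (\cite[Thms.\,0.2 and 0.3]{Sab18}, \cite[\S\S1.2 and 1.4]{Moc21}).
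These objects form abelian categories, which contain complex mixed Hodge modules and their exponential twists. They are stable under the six operations, compatibly with the operations on $\mathscr{D}$-modules. Every morphism is strict for $F$.

\item\label{P2} \emph{Products and restrictions} (\cite[\S1.4]{Moc21}, \cite[Ch.\,3]{Sab18}).
The filtration is compatible with external products and non-characteristic inverse images. In particular, the K\"unneth isomorphism is filtered, and tensoring with $z^{t}$ on $\Gm$, for $t\in\RR$, leaves $F$ unchanged. On a connection, the $F^p$ are subbundles whose formation commutes with restriction to a point.

\item\label{P3} \emph{Uniqueness} (\cite[Rem.\,0.6 and Thm.\,0.7]{Sab18}).
Two irregular mixed Hodge modules on $S$ with the same irreducible underlying connection have the same filtration up to a real shift.

\item\label{P4} \emph{Nearby cycles} (\cite[\S\S1.4 and 7.3]{Moc21}, applied on a small disc).
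Let $M$ be an irregular mixed Hodge module on $\Gm$ that is regular at $0$, and let $j\colon\Gm\to\mathbb{A}^1$ be the inclusion. Then $(j_*M,F)$ is strictly specializable at $0$, and its nearby cycles are formed as for a mixed Hodge module. That is, the filtered space $\psi_0M$ of \S\ref{ss:nearby} underlies an irregular mixed Hodge structure, $\rN\colon\psi_0M\to\psi_0M(-1)$ is a morphism, and the cokernel of $j_!M\to j_*M$ is $\coker\rN$, placed at the origin.
\end{enumerate}

The unitary connection $x^\alpha y^{-\beta}$ is a variation of Hodge structure of type $(0,0)$. So $\cL$ and $\cH$ are irregular mixed Hodge modules by \ref{P1}. By \eqref{eq:katz} and \ref{P3}, the filtration of $\cH|_S$ is that of $\Hyp$ up to a shift; when $n=m$, it is the classical Hodge filtration up to a shift. From now on we work with $\cH$, for which no shift will be needed.

\subsection{The Mellin transform}

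We begin with Deligne's example of the Gamma function \cite{Del07}.

\begin{lem}\label{l:gamma}
For $\gamma\in\RR$, the space $\Hdr1(\Gm,x^\gamma e^{\pm x})$ is a line with jump $1-\{\gamma\}$.
\end{lem}

\begin{proof}
The space is generated by the classes $c_u$ of $x^ue^{\pm x}\,\rd x/x$, for $u\in\gamma+\ZZ$, subject to the relations $uc_u\pm c_{u+1}=0$. It is therefore a line with basis $c_{\{\gamma\}}$.

For an exponentially twisted unitary connection on a curve, $F$ is Deligne's filtration (\cite{Del07}, \cite[\S6]{Sab10}). By its definition, the $p$-th step of the de Rham complex on $\mathbb{P}^1$ vanishes for $p>1$. For $0<p\leq1$ it is concentrated in degree $1$, where it consists of the forms whose order, measured against $e^{\pm x}\rd x/x$, is at least $0$ at the origin and at least $p-1$ at infinity. So for $p>0$, the space $F^p\Hdr1$ is spanned by the $c_u$ with $0\leq u\leq1-p$. It is nonzero exactly when $p\leq1-\{\gamma\}$.
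\end{proof}

\begin{prop}\label{p:mellin}
For $t\in\RR$, the space $\Hdr1(\Gm,\cH\otimes z^{-t})$ is a line with jump $n+m-\nu(t)$.
\end{prop}

\begin{proof}
The projection formula and the K\"unneth formula give
\begin{align*}
\Hdr1(\Gm,\cH\otimes z^{-t})&\simeq\Hdr{n+m}(T,\cL\otimes\varpi^{*}z^{-t})\\
&\simeq\bigotimes_{i=1}^n\Hdr1(\Gm,x^{\alpha_i-t}e^{x})\otimes\bigotimes_{j=1}^m\Hdr1(\Gm,y^{t-\beta_j}e^{-y}).
\end{align*}
These isomorphisms are filtered by \ref{P1} and \ref{P2}. Now apply Lemma~\ref{l:gamma} to each factor.
\end{proof}

\subsection{Calculation of the irregular Hodge numbers}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $t$ be one of the $\alpha_i$. Put $M=\cH\otimes z^{-t}$ and $\psi=\psi_0M$. By \ref{P2}, we have $\psi=\psi_t\cH$ as filtered spaces. By \eqref{eq:jordan}, $\rN$ acts on $\psi$ as a single Jordan block of size $\mu(t)$.

By \ref{P4}, the quotient map $j_*M\to\coker(j_!M\to j_*M)$ induces a morphism of irregular mixed Hodge structures
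\[
\Hdr1(\Gm,M)\longrightarrow(\psi/\rN\psi)(-1).
\]
It is surjective, because top de Rham cohomology is right exact on the affine line. Both sides are lines, so it is an isomorphism. By strictness and Proposition~\ref{p:mellin}, the line $\psi/\rN\psi$ has jump $n+m-1-\nu(t)$.

For $0\leq r<\mu(t)$, the morphism $\rN^r$ induces an isomorphism
\[
\psi/\rN\psi\xrightarrow{\ \sim\ }(\rN^r\psi/\rN^{r+1}\psi)(-r).
\]
By strictness again, the jumps of $\psi$ are the numbers $n+m-1-\nu(t)-r$ for $0\leq r<\mu(t)$, each taken once. According to \eqref{eq:theta}, these are the $\theta(k)$ with $\alpha_k=t$. Summing over $t$ by means of \eqref{eq:rank} proves the theorem.
\end{proof}

\section{Irregular Hodge filtration for rational parameters}\label{s:filtration}

In this section the $\alpha_i$ and $\beta_j$ are rational, with common denominator $d$. Property \ref{P4} is not used.

\subsection{The Newton filtration}

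A \emph{monomial} is an expression $g=x^uy^v$ with $(u,v)\in(\alpha,-\beta)+\ZZ^{n+m}$. Let $\eta$ be an invariant relative volume form for $\varpi$, and let $[g]$ be the class of $ge^f\eta$ in $\cH$, the top relative de Rham cohomology of $\cL$. Each of the vector fields $x_i\partial_{x_i}$ and $-y_j\partial_{y_j}$ lifts $D$ and preserves $\eta$. Computing the Gauss--Manin connection with these lifts gives the usual contiguity relations
\begin{equation}\label{eq:rel}
D[g]=[x_ig]+u_i[g]=[y_jg]-v_j[g]\qquad\text{for all }i,j .
\end{equation}

For $t\in\RR$, call $g$ \emph{$t$-admissible} if $u_i-t\geq0$ and $v_j+t\geq0$ for all $i,j$, and put
\[
\deg_tg=\sum_i(u_i-t)+\sum_j(v_j+t).
\]
The $t$ for which $g$ is admissible form an interval. If it is nonempty, its right endpoint is $\tau(g)=\min_iu_i$. Since $\deg_tg$ has slope $m-n\leq0$ in $t$, its minimum on this interval is $\deg_{\tau(g)}g\in\frac1d\ZZ_{\geq0}$. We call this number the \emph{weight} of $g$. Multiplication by $z=\varpi$ adds $1$ to $\tau(g)$ and preserves the weight.

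Fix $a\in S(\CC)$. Let $W_c$, respectively $W_{<c}$, be the subspace of the fiber $\cH_a$ spanned by the monomials of weight at most $c$, respectively less than $c$.

\begin{prop}\label{p:newton}
We have $F^p\cH_a=W_{n+m-1-p}$ for all $p\in\RR$.
\end{prop}

\begin{proof}
We use the theorem of Adolphson--Sperber and Yu (\cite[Thm.\,1.4]{AS97}, \cite[Thm.\,4.6]{Yu14}). Let $\varphi$ be a Laurent polynomial on a torus $U$ of dimension $s$, and let $\Delta$ be the convex hull of $0$ and its exponents. Suppose that $\dim\Delta=s$, and that for each face $\sigma\not\ni0$ the part $\varphi_\sigma$ supported on $\sigma$ has no critical point. Then $F^p\Hdr{s}(U,e^\varphi)$ is zero for $p>s$. For $p\leq s$ it is spanned by the characters lying in $(s-p)\Delta$, multiplied by an invariant volume form. Yu's filtration agrees with the one used here by \cite{ESY17,SY15,Sab18}.

Let $\widetilde T\to T$ be the covering obtained by taking $d$-th roots of all coordinates. By base change and \ref{P2}, the filtered space $\cH_a$ is an isotypic component of $\Hdr{n+m-1}(\widetilde T_a,e^f)$ under the covering group. The fiber $\widetilde T_a$ consists of $d$ translates of a torus with real character space $\RR^{n+m}/\RR\ell$, where $\ell=(1,\dots,1,-1,\dots,-1)$ is the exponent of $\varpi$. On each translate, $\Delta$ is the image of the standard simplex. (Two terms of $f$ have the same exponent only if $n=m=1$, and then $f=(a-1)y_1\neq0$.) A monomial therefore lies in $c\Delta$ exactly when it is $t$-admissible with $\deg_t\leq c$ for some $t$.

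We check the condition on faces. At a critical point of $f_\sigma$ on the fiber, we have $\rd f_\sigma=\kappa\,\rd\varpi/\varpi$ for some $\kappa\in\CC$. So each variable occurring in $f_\sigma$ equals $\kappa$, while $\kappa=0$ if some variable is missing. It follows that all variables occur and that $a=\kappa^{n-m}$. Since $0\notin\sigma$, some linear form on $\RR^{n+m}/\RR\ell$ then equals $1$ on all basis vectors. Evaluating it on $\ell$ gives $n=m$, and hence $a=1$, which is excluded.

The theorem thus applies to each component of $\widetilde T_a$. The characteristic functions of the components are polynomials in $\varpi^{1/d}$, whose exponent lies in $\RR\ell$. Hence $F^p\Hdr{n+m-1}(\widetilde T_a,e^f)$ is spanned by the characters of $\widetilde T$ whose image lies in $(n+m-1-p)\Delta$. Taking the isotypic component gives the result.
\end{proof}

\subsection{An exchange argument: proof of Theorem~\ref{t:basis}}\label{ss:basis}

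The $t$-admissible monomials are the products of
\[
g_t=\prod_ix_i^{\,t+\{\alpha_i-t\}}\prod_jy_j^{-t+\{t-\beta_j\}}
\]
with finitely many of the variables $x_i,y_j$, repetitions allowed. We have $\deg_tg_t=\nu(t)$. Put
\[
h_k=x^\alpha y^{-\beta}\prod_{i<k}x_i\prod_{\beta_j>\alpha_k}y_j,\qquad1\leq k\leq n .
\]
If $k$ is the least index with $\alpha_k=t$ and $0\leq r<\mu(t)$, then $h_{k+r}=g_t\,x_k\cdots x_{k+r-1}$ and $\tau(h_{k+r})=t$. By \eqref{eq:theta}, every $h_k$ has weight $n+m-1-\theta(k)$.

\begin{lem}\label{l:span}
The space $W_c$ is spanned by the $h_k$ of weight at most $c$.
\end{lem}

\begin{proof}
Write $\equiv$ for congruence in $\cH_a$ modulo $W_{<c}$. By induction on $c\in\frac1d\ZZ_{\geq0}$, it suffices to show that a monomial $g$ of weight $c$ is congruent to $0$ or to a multiple of some $h_k$ of weight $c$.

If $h$ is $t$-admissible and $\deg_th=c-1$, then \eqref{eq:rel} shows that all the $x_ih$ and $y_jh$ are congruent. Exchanging one variable at a time, we obtain:
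\begin{equation}\label{eq:exchange}
\text{any two $t$-admissible monomials with $\deg_t=c$ are congruent.}
\end{equation}

Let $t=\tau(g)$. We claim that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $g$ is congruent to a multiple of some $h_k$ of weight $c$;
\item $g\equiv g'$ for a $t$-admissible monomial $g'$ with $\deg_tg'=c$ and $\tau(g')>t$.
\end{enumerate}
Since $z$ acts on $\cH_a$ as $a\neq0$, we may assume $0\leq t<1$ to prove the claim. Then $t$ is one of the $\alpha_i$. Let $k$ be the least index with $\alpha_k=t$, put $\mu=\mu(t)$, and write $g$ as $g_t$ times $r$ variables. If $r<\mu$, then $g\equiv h_{k+r}$ by \eqref{eq:exchange}. If $r\geq\mu$, then (b) holds with $g'=g_t\,x_k\cdots x_{k+\mu-1}\,x_k^{r-\mu}$. This proves the claim.

If $n>m$, the monomial $g'$ in (b) has weight less than $c$, so $g\equiv0$.

If $n=m$, then $\deg_t$ does not depend on $t$. So $g'$ has weight $c$, and we apply the claim again. Suppose that (a) never occurs. Then $\tau$ increases by at least $1/d$ at each step, and the intervals of admissibility of $g',g'',\dots$ cover $[t,\infty)$. One of these monomials is thus $(t+1)$-admissible, and so is $zg$. By \eqref{eq:exchange}, we get $g\equiv zg\equiv ag$. Since $a\neq1$, it follows that $g\equiv0$.
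\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:basis}]
Let $g=x^\alpha y^{-\beta}$. By \eqref{eq:rel},
\[
\prod_i(D-\alpha_i)[g]=[x_1\cdots x_ng]=z[y_1\cdots y_mg]=z\prod_j(D-\beta_j)[g].
\]
So $1\mapsto[g]$ defines a morphism $\Hyp\to\cH|_S$. By \eqref{eq:rel} again, it sends $\omega_k$ to $[h_k]$.

By Proposition~\ref{p:newton} and Lemma~\ref{l:span}, the $h_k$ with $\theta(k)\geq p$ span $F^p\cH_a$, for every $a$ and $p$. In particular $h_1,\dots,h_n$ span $\cH_a$, which has dimension $n$. The morphism is therefore an isomorphism, and the $\omega_k$ form a basis. The subbundles $F^p$ and $\bigoplus_{\theta(k)\geq p}\cO_S\,\omega_k$ have the same fibers, so they coincide. Finally, $D[h_k]$ is a combination of $[h_k]$ and $[x_1h_k]$ by \eqref{eq:rel}. Multiplication by $x_1$ raises the weight by at most $1$, so $DF^p\subset F^{p-1}$.
\end{proof}

\end{document}
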